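\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{Remark}[Lemma]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cm}{\mathfrak{m}}
\newcommand{\frD}{\mathfrak{D}}
\newcommand{\Db}{\Delta^{\bot}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\Fitt}{\operatorname{Fitt}}
\newcommand{\Sing}{\operatorname{Sing}}

\title[The equation of the discriminant of transversal type]{The equation of the discriminant of transversal type. A short proof via rectangular pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

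\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
Kerner and N\'emethi associate to a non-isolated singularity $X$, generically ordinary along $Z=\Sing(X)$, a divisor $\Db\subset Z$ where the transversal type degenerates. Their theorem gives a free resolution of the direct image of the critical locus, by a square matrix whose determinant defines $\Db$. We give a short proof that treats hypersurfaces and complete intersections together. After adding an explicit pencil to the Jacobian matrix, its maximal minors define a finite free algebra, and the rest is an argument about one regular sequence. Neither the Eagon--Northcott complex nor any other theorem on the depth of determinantal rings is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The setup}
We work over an algebraically closed field $\kk$ of characteristic zero. Take a reduced germ $(X,o)$ in a smooth ambient germ, and suppose that its reduced singular locus $(Z,o)$ has positive dimension. The projectivized normal cone of $X$ along $Z$ is a family of projective schemes, $\pi:\cX\to(Z,o)$. The \emph{discriminant of transversal type}, $\Db\subset Z$, introduced in \cite{KN}, records the singular members of this family. Its definition is recalled in \S\ref{Sec.Definition}.

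\begin{Example}[cf. \cite{KN}]
The surface $y_1^p=z^qy_0^p+y_0^{p+1}$, with $p\ge2$ and $q\geq1$, is singular along the $z$-axis. In the coordinate $x=y_1/y_0$ the family $\cX$ is given by $F=x^p-z^q$. The ring $\kk[[z,x]]/(\partial_xF)$ is free over $\kk[[z]]$, of rank $p-1$, and $F$ acts on it as the scalar $-z^q$. The determinant of this operator gives $\Db=\{z^{q(p-1)}=0\}$.
\end{Example}

The theorem of \cite[\S5.6.1]{KN} says that this recipe works for complete intersections as well. Our purpose is to prove it in a simpler way.

\subsection{Assumptions}\label{Sec.Assumptions}
These are the standing assumptions of \cite{KN}. Put $R=\cO_{(Z,o)}$.
\begin{itemize}
\item $(Z,o)$ is a reduced complete intersection. Denote its codimension by $m+1$.
\item $X$ is a strictly complete intersection over $Z$. Thus $\cX\subset\PP^m_R$ is cut out by a regular sequence of forms $\Phi_1,\dots,\Phi_r\in R[y_0,\dots,y_m]$, of degrees $p_1,\dots,p_r\ge1$. As $\dim Z<\dim X$, we have $r\le m$.
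\item $X$ is generically ordinary along $Z$: over each generic point of $Z$ the fibre of $\pi$ is smooth, of codimension $r$.
\end{itemize}

\subsection{The result and the idea of the proof}
Let $F_1,\dots,F_r$ be local equations of $\cX$ at an isolated critical point $pt$ of $\pi$. Let $J$ be the ideal of maximal minors of their Jacobian matrix, taken along the fibre, and let $B$ be the local ring defined by $F_2,\dots,F_r$ and $J$. The local ring of the critical locus is $B/F_1B$. Theorem \ref{Thm.Main} states that $B$ is free over $R$, that multiplication by $F_1$ resolves $B/F_1B$, and that the determinant of this map is the equation of $\Db$.

The difficulty is the freeness of $B$. For $r=1$ it holds because the partial derivatives form a regular sequence. For $r>1$ the minors usually do not.

We recover a regular sequence by introducing $d=m-r+1$ new variables $t_1,\dots,t_d$ and adding to the Jacobian matrix a fixed matrix that is linear in $t$. The new minors behave like a characteristic polynomial: the quotient $E$ by them is a finite free module over the ambient local ring (Lemma \ref{Lem.Pencil}). To see this we compare the number of generators of $E$ with the number of eigenvalues of a pencil. Now
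\[
B=E/(F_2,\dots,F_r,t_1,\dots,t_d),
\]
and these are exactly $m$ equations in relative dimension $m$. From here the argument for $r=1$ applies unchanged.

\subsection{History and related work}
\begin{itemize}
\item The proof in \cite{KN} first treats hypersurfaces, following \cite{Teissier}, and then complete intersections. It builds the multiplication operators by iterated division and checks that they are well defined by lifting syzygies. The lifting rests on the flatness of $B$ over $R$, which is stated there without proof.

\item The classical source of this flatness is the theorem that maximal minors of the expected codimension define a Cohen--Macaulay ring \cite{EN}. Over a smooth base one then applies the Auslander--Buchsbaum formula. See \cite{Greuel}, \cite{Teissier} and \cite[Chapter 4]{Looijenga}; the module $B$ and its multiplication matrices for versal families appear in \cite[\S5]{Tanabe}. The determinantal theorem is usually proved by an acyclic complex, an induction on a class of ideals, a straightening law or a toric degeneration, see \cite{BV}, \cite{BRW}.

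\item Lemma \ref{Lem.Pencil} replaces that theorem. Its statement can be deduced from the known theory, so what we offer is its direct proof and its use here. Comparing the number of generators of a module with its rank is the familiar multiplicity test for the Cohen--Macaulay property.

\item The ingredients of the lemma have precedents. Borcea, Shapiro and Shapiro \cite{BSS} count the eigenvalues of a rectangular pencil, using the degree of the determinantal variety. They also show that the maximal minors of a band matrix form a basis of the forms of a given degree. A pencil with eigenvalues indexed by subsets of roots occurs in \cite[Appendix B]{FW}. Following the eigenvalues from an explicitly solvable pencil is the basis of the numerical method of \cite{PV}. The products of linear forms that we use are those of star configurations \cite{GHM}.
\end{itemize}

\section{Preliminaries}

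\subsection{Local rings}\label{Sec.Rings}
Until Remark \ref{Rem.Algebraic} the germs are formal, analytic or henselian. So $R$ is a quotient of a ring of formal, convergent or algebraic power series, and $\cm$ is its maximal ideal. Let $P$ be the ring obtained from $R$ by adjoining $x=(x_1,\dots,x_m)$ in the same category, e.g. $P=R[[x]]$ in the formal case. Then $P$ is flat over $R$, and $P/\cm P$ is regular with parameters $x_1,\dots,x_m$. By Weierstrass' finiteness theorem, a quotient $B$ of $P$ with $\dim_\kk B/\cm B<\infty$ is a finite $R$-module.

For a matrix $A$ with $r$ rows, $I_r(A)$ denotes the ideal of its $r\times r$ minors.

\subsection{The quoted results}
Besides basic commutative algebra, the proof of the theorem uses three facts. All three are needed already for $r=1$, where the last one is the usual formula for the Milnor number.
\begin{enumerate}
\item[(A)] If one system of parameters of a Noetherian local ring is a regular sequence, then so is every system of parameters \cite[Theorem 17.4]{Matsumura}.
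\item[(B)] Let $R\to Q$ be a flat local homomorphism of Noetherian local rings. If $u_1,\dots,u_s\in Q$ map to a regular sequence in $Q/\cm Q$, then $Q/(u_1,\dots,u_s)$ is flat over $R$ \cite[Corollary to Theorem 22.5]{Matsumura}.
\item[(C)] (The L\^e--Greuel formula, \cite{Le}, \cite{Greuel}.) Let $(f_1,\dots,f_r)$ and $(f_2,\dots,f_r)$ define isolated complete intersection singularities in $(\kk^m,0)$, with Milnor numbers $\mu$ and $\mu_{\hat1}$. Smooth germs are allowed, and $\mu_{\hat1}=0$ if $r=1$. Then
\[
\dim_\kk\cO_{(\kk^m,0)}\big/\big(f_2,\dots,f_r,I_r(\partial f/\partial x)\big)=\mu+\mu_{\hat1}.
\]
\end{enumerate}
As in \cite{KN}, formula (C) serves only to express the size of the matrix by Milnor numbers. For freeness we need just that this dimension is finite, which is elementary. Indeed, suppose the ideal vanished on an irreducible curve through $0$. Along this curve $df_1$ would be a combination of $df_2,\dots,df_r$, so $f_1$ would be constant, hence zero. The curve would then lie in the singular locus of $\{f_1=\dots=f_r=0\}$.

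\subsection{The critical locus and the discriminant}\label{Sec.Definition}
For any family $\pi:\cX\to\operatorname{Spec}R$ given by $r$ forms on $\PP^m_R$, the critical locus $\Crit(\pi)\subset\cX$ is defined by $\Fitt_{m-r}(\Omega^1_{\cX/R})$. In terms of local equations, its ideal is $(F_1,\dots,F_r)+I_r(\partial F/\partial x)$. Its formation commutes with base change.

Let $S$ be the affine space of all tuples of forms of degrees $p_1,\dots,p_r$, and let $\cC\subset S\times\PP^m$ be the critical locus of the universal family. Denote by $S^\circ\subset S$ the open set over which $\cC$ is finite. The tuple $(\Phi_1,\dots,\Phi_r)$ is a map $\Phi:(Z,o)\to S$.

\begin{Definition}[{\cite[\S3.4, \S4.1]{KN}}]\label{Def.Discriminant}
The classical discriminant $\Delta\subset S$ is the closure of the subscheme of $S^\circ$ defined by $\Fitt_0(\pi_*\cO_\cC)$. The discriminant of transversal type is the scheme $\Db=\Phi^{-1}(\Delta)$.
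\end{Definition}

In \cite{KN} each form is taken up to a scalar; we use the affine cone. Proposition \ref{Prop.Classical} shows that $\Delta$ is the usual reduced discriminant.

\section{The maximal minors of a rectangular pencil}

Put $d=m-r+1$ and fix distinct $c_1,\dots,c_m\in\kk$. Identify $t=(t_1,\dots,t_d)$ with the monic polynomial
\[
T(u)=u^d+t_1u^{d-1}+\dots+t_d.
\]
Let $H(t)$ be the $r\times m$ matrix whose $j$-th column is
\[
T(c_j)\cdot(1,c_j,\dots,c_j^{r-1})^{\top}.
\]
By Vandermonde's formula, the minor of $H(t)$ on a set $\sigma$ of $r$ columns is
\begin{equation}\label{Eq.Minor}
\kappa_\sigma\prod_{j\in\sigma}T(c_j),\qquad\text{with }\kappa_\sigma\in\kk^*.
\end{equation}

\begin{Lemma}\label{Lem.Pencil}
For any commutative $\kk$-algebra $P$ and any $r\times m$ matrix $A$ over $P$, the algebra
\[
E=P[t]\big/I_r\big(H(t)+A\big)
\]
is a free $P$-module. The $\binom md$ monomials in $t$ of degree less than $r$ form a basis.
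\end{Lemma}

For square matrices ($d=1$) this is division by the characteristic polynomial.

\begin{proof}
{\bf Step 1. The monomials span.} Consider the linear forms $\ell_j=T(c_j)-c_j^d$. By \eqref{Eq.Minor}, the minor of $H(t)+A$ on the columns $\sigma$ equals $\kappa_\sigma\prod_{j\in\sigma}\ell_j$ plus terms of lower degree in $t$.

These products are linearly independent over $\kk$. Indeed, at the point $t$ given by $T(u)-u^d=\prod_{j\notin\sigma}(u-c_j)$, the product indexed by $\sigma$ is the only one that does not vanish. There are $\binom mr=\binom{r+d-1}{r}$ of them, so they form a basis of the forms of degree $r$ in $t$. Hence every monomial of degree at least $r$ is equal in $E$ to a polynomial of lower degree.

\smallskip
{\bf Step 2. The monomials are independent.} The lemma is stable under base change. So we may assume that the entries of $A$ are indeterminates and $P=\kk[A]$. Let $K\supset P$ be the fraction field of $\kk[[A]]$. It is enough to find $\binom md$ distinct points of $K^d$ at which $H(t)+A$ has rank less than $r$. For then $\dim_K E\otimes_PK\ge\binom md$, so the $\binom md$ spanning monomials are independent.

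Take a set $\tau$ of $d$ columns, and define $t_\tau\in\kk^d$ by $T(u)=\prod_{j\in\tau}(u-c_j)$. For $j\in\tau$, let $D_j(t,A)$ be the minor of $H(t)+A$ on the column $j$ and the $r-1$ columns outside $\tau$. By \eqref{Eq.Minor}, $D_j(t,0)$ is $T(c_j)$ times a function that does not vanish at $t_\tau$. The functions $T(c_j)$, $j\in\tau$, are affine coordinates on $\kk^d$ centred at $t_\tau$. Therefore the formal implicit function theorem solves the $d$ equations $D_j(t,A)=0$ by some $t_\tau(A)\in\kk[[A]]^d$ with $t_\tau(0)=t_\tau$.

At $t_\tau(A)$ the $r-1$ columns outside $\tau$ are independent over $K$, since they are independent for $A=0$. The equations $D_j=0$ put all the other columns in their span, so the rank is $r-1$. The $\binom md$ points $t_\tau(A)$ are distinct, because their constant terms are.
\end{proof}

\section{The resolution and the defining equation of $\Db$}

\subsection{The free module}
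Let $R$ and $P$ be as in \S\ref{Sec.Rings}. In this subsection $R$ need not be reduced or a complete intersection. For $F_1,\dots,F_r\in P$ put
\[
J=I_r(\partial F/\partial x),\qquad B=P/(F_2,\dots,F_r,J).
\]

\begin{Proposition}\label{Prop.Free}
If $N=\dim_\kk B/\cm B$ is finite, then $B$ is a free $R$-module of rank $N$.
\end{Proposition}

\begin{proof}
We may assume $B\ne0$. Apply Lemma \ref{Lem.Pencil} to $A=\partial F/\partial x-H(0)$. Then $E$ is a finite free $P$-module and $E/(t)=P/J$. Let $Q$ be the localization of $E$ at the preimage of the maximal ideal of $B$. Thus $Q$ is flat over $P$, hence over $R$, and
\begin{equation}\label{Eq.B}
B=Q/(F_2,\dots,F_r,t_1,\dots,t_d).
\end{equation}
The ring $Q/\cm Q$ is the localization, at a maximal ideal, of a finite free algebra over $P/\cm P$. So $x_1,\dots,x_m$ is both a system of parameters and a regular sequence in $Q/\cm Q$.

There are $(r-1)+d=m$ equations in \eqref{Eq.B}. They form another system of parameters of $Q/\cm Q$, because $B/\cm B$ has finite length. By (A) they are a regular sequence there, and by (B) the ring $B$ is flat over $R$. It is also finite over $R$, hence free of rank $N$.
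\end{proof}

By Nakayama's lemma, any lift of a $\kk$-basis of $B/\cm B$ is an $R$-basis of $B$. We write $[F_1]$ for the matrix of multiplication by $F_1$ in such a basis. It is the matrix denoted by $[\tilde f_1+a_1]$ in \cite{KN}.

\subsection{The theorem}
Return to the assumptions of \S\ref{Sec.Assumptions}. Take a point $pt\in\Crit(\pi)$ over $o$, and coordinates $x$ on $\PP^m$ centred at $pt$. Let $F_1,\dots,F_r\in P$ be local equations of $\cX$, and let $f_i\in P/\cm P$ be their restrictions to the fibre.

\begin{Theorem}[{\cite[\S5.6.1]{KN}}]\label{Thm.Main}
Assume that $(f_1,\dots,f_r)$ and $(f_2,\dots,f_r)$ define isolated complete intersection singularities, with Milnor numbers $\mu$ and $\mu_{\hat1}$.
\begin{enumerate}
\item The following sequence of $R$-modules is exact:
\[
0\longrightarrow R^{\oplus(\mu+\mu_{\hat1})}\xrightarrow{\ [F_1]\ }R^{\oplus(\mu+\mu_{\hat1})}\longrightarrow\pi_*\cO_{(\Crit(\pi),pt)}\longrightarrow0.
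\]
\item If $pt$ is the only critical point over $o$, then $\det[F_1]$ generates the ideal of $(\Db,o)$. If there are finitely many critical points over $o$, each with equations as above, then the ideal is generated by the product of their determinants.
\end{enumerate}
\end{Theorem}

\begin{proof}
{\bf 1.} By (C) and Proposition \ref{Prop.Free}, $B$ is free of rank $N=\mu+\mu_{\hat1}$. By definition, $\cO_{(\Crit(\pi),pt)}=B/F_1B$. It remains to check that $[F_1]$ is injective.

The ring $R$ is reduced, and $\Crit(\pi)$ has no points over the generic points of $\operatorname{Spec}R$. So, in an affine chart, the ideal of $\Crit(\pi)$ becomes the unit ideal once the non-zero-divisors of $R$ are inverted. Hence it contains a non-zero-divisor $h\in R$. Then $hB\subseteq F_1B$, so $\det[F_1]$ divides $h^N$. Thus $\det[F_1]$ is a non-zero-divisor and $[F_1]$ is injective.

\smallskip
{\bf 2.} The critical locus is finite over $o$, so $\Phi$ maps $(Z,o)$ into $S^\circ$. Fitting ideals and direct images under finite maps commute with base change. Therefore the ideal of $\Db$ is $\Fitt_0(\pi_*\cO_{\Crit(\pi)})$. As $R$ is henselian, $\pi_*\cO_{\Crit(\pi)}$ is the direct sum of the modules in part 1, one for each critical point. Its zeroth Fitting ideal is generated by the product of the determinants.
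\end{proof}

\begin{Remark}\label{Rem.Generic}
At an isolated critical point of the fibre, the hypothesis of the theorem holds after replacing $F_1,\dots,F_r$ by generic $\kk$-linear combinations. Indeed, $\{f_2=\dots=f_r=0\}$ is then smooth away from $\{f_1=0\}$ by Bertini's theorem. It is smooth at the points of $\{f_1=0\}$ other than $pt$, because $\partial f/\partial x$ has rank $r$ there.
\end{Remark}

\begin{Remark}\label{Rem.Algebraic}
Suppose $R$ is the local ring of an algebraic variety and $pt$ is the only critical point over $o$. Then $\pi_*\cO_{\Crit(\pi)}$ is a finite $R$-module, and the theorem applies over the completion $\hat R$. Minimal free resolutions commute with completion. So the minimal resolution over $R$ is given by one square matrix, of size at most $\mu+\mu_{\hat1}$. Adding an identity block, we get a resolution over $R$ of the stated shape. Its matrix is equivalent to $[F_1]$ over $\hat R$, and its determinant defines $\Db$.
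\end{Remark}

\begin{Remark}
In \cite{KN} injectivity is derived from the condition $F|_{x=0}\ne0$. That condition alone does not suffice: for $F_1=(x+z)^2$ one has $B=R$ and $[F_1]=0$. This is why we use the standing assumption that $X$ is generically ordinary.
\end{Remark}

\begin{Example}
Let $R=\kk[[s_1,s_2]]$, and consider the local equations
\[
F_1=x_1^2+x_2^2+x_3^2-s_1,\qquad F_2=b_1x_1^2+b_2x_2^2+b_3x_3^2-s_2,
\]
with distinct $b_i\in\kk^*$. Here $J=(x_1x_2,x_1x_3,x_2x_3)$, and $B$ is not a complete intersection. It has the basis $1,x_1,x_2,x_3,x_1^2,x_2^2$, in agreement with $\mu+\mu_{\hat1}=5+1$. Once $s_2$ is inverted, the six elements $x_i,x_i^2$ form a basis of eigenvectors of $F_1$. This gives $\det[F_1]=\prod_i(s_2/b_i-s_1)^2$.
\end{Example}

\section{Some consequences}
The proof of the theorem is complete. We now indicate how the basic properties of $\Db$ from \cite{KN} follow.

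\subsection{The discriminant is a Cartier divisor}

\begin{Proposition}\label{Prop.Classical}
The scheme $\Delta\subset S$ is defined by one polynomial $\frD\ne0$, which is constant or irreducible.
\end{Proposition}

\begin{proof}
Apply Proposition \ref{Prop.Free} and Remark \ref{Rem.Generic} to the completed local rings of $S^\circ$. They show that $\Fitt_0(\pi_*\cO_\cC)$ is locally principal on $S^\circ$. It is non-zero, as the general complete intersection is smooth. The closure of this divisor in the affine space $S$ is defined by one polynomial.

For irreducibility we use the usual duality argument, cf. \cite[Chapter 1]{GKZ}. The forms have arbitrary $1$-jets at a point. So $\cC$ is locally the product of an affine space and the scheme of $r\times m$ matrices of rank less than $r$. Hence $\cC$ is irreducible and generically reduced. If $\Delta\neq\varnothing$, then $\Delta$ is supported on the image of $\cC$, and its multiplicity is the degree of $\cC$ over this image.

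Over a general point $\phi\in\Delta$ the map $\cC\to\Delta_{red}$ is \'etale. Take $(\phi,y)\in\cC$ and a non-trivial relation $\sum\lambda_i\,d\phi_i(y)=0$. Differentiating the equations $\phi_i(y)=0$ along $\cC$, we see that the tangent hyperplane to $\Delta_{red}$ at $\phi$ is $\{\psi\in S:\sum\lambda_i\psi_i(y)=0\}$. This hyperplane determines $y$. So the degree is one.
\end{proof}

Thus $\Db=\{\frD(\Phi)=0\}$, whether or not the critical points are isolated. The function $\frD(\Phi)$ is non-zero at every generic point of $Z$, so $\Db$ is a Cartier divisor. Its equation commutes with any base change of the forms $\Phi_i$. If $Z$ deforms flatly and the forms deform with it, then $\Db$ deforms flatly, by (B).

\subsection{The multiplicity}

\begin{Corollary}
Suppose $\Crit(\pi)$ is finite over $o$.
\begin{enumerate}
\item Let $(C,o)\subseteq(Z,o)$ be a Cohen--Macaulay curve germ that meets $\Db$ in a finite scheme. Then $\deg(C\cap\Db)=\deg\big(\Crit(\pi)\cap\pi^{-1}(C)\big)$.
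\item In Theorem \ref{Thm.Main}, suppose $F_1=f_1+g$ with $g\in\cm$, and $F_i=f_i$ for $i\ge2$. Then $\det[F_1]=g^{\mu+\mu_{\hat1}}$. If $Z$ is smooth, the point $pt$ therefore contributes $(\mu+\mu_{\hat1})\operatorname{ord}(g)$ to the multiplicity of $\Db$.
\end{enumerate}
\end{Corollary}

\begin{proof}
{\bf 1.} Restrict the matrices $[F_1]$ to $C$. For a square matrix over $\cO_{(C,o)}$ whose determinant is a non-zero-divisor, the length of the cokernel equals the colength of the determinant \cite[\S A.2]{Fulton}.

{\bf 2.} Here $B=R\otimes_\kk(B/\cm B)$, and $f_1$ acts nilpotently on $B/\cm B$.
\end{proof}

\end{document}
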